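# The algebraic density property without compatible pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist, Draisma, Freudenburg, Huang and Kutzschebauch proved the algebraic density property for smooth flexible affine $\mathrm{SL}_2$-varieties that have a highest weight function of weight 1 or 2. We remove the weight condition and show that every algebraic vector field is a finite *sum* of complete ones. More generally, we give a necessary and sufficient criterion for the algebraic density property of smooth affine varieties with a nontrivial $\mathbb G_a$-action. Applications include all homogeneous Gizatullin surfaces, as conjectured by Andrist, and cyclic quiver varieties of any cycle length. We also construct a flexible fourfold without the algebraic overshear density property.

## 1. Introduction

Varieties are irreducible and complex. For an affine variety $X$ put $B=\mathbb C[X]$ and $\operatorname{Vec}X=\operatorname{Der}B$. A smooth $X$ has the *algebraic density property* (ADP) if the complete algebraic vector fields generate the Lie algebra $\operatorname{Vec}X$ [Va]. It is *flexible* if locally nilpotent derivations (LNDs) span every tangent space [AFKKZ].

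An *overshear* of an LND $D$ is a derivation $fD$ with $D^2f=0$. Overshears are complete. If they generate the Lie algebra $\operatorname{Vec}X$, then $X$ has the *algebraic overshear density property* [AK].

### Previous results

The standard route to the ADP is due to Kaliman and Kutzschebauch [KK1] and was extended in [AFHKS]. A *compatible* pair or tuple of complete fields yields a nonzero $B$-submodule of the Lie algebra generated by complete fields, and automorphisms then enlarge this submodule.

Let $k$ be a field of characteristic zero. A *fundamental pair* on an affine $k$-domain is a pair $(D,U)$ of LNDs such that $D$, $U$ and $E=[D,U]$ form an $\mathfrak{sl}_2$-triple. Let $A_d$ be the weight $d$ part of $\ker D$. For normal domains, [ADFHK, Theorem 1.4] shows that $(D,U)$ is compatible exactly when $A_1\ne0$, and $(E,D,U)$ exactly when $A_2\neq0$. Hence a smooth flexible $\mathrm{SL}_2$-variety with $A_1\ne0$ or $A_2\ne0$ has the ADP [ADFHK, Theorem 5.3]. That paper treats cyclic quiver varieties of cycle length $m\le2$ and asks about $m\geq 3$.

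The ADP is also known for affine homogeneous spaces other than the line and tori [KK4], for vector bundles over flexible varieties [AK], and for products of flexible varieties with $\mathbb C^*$ [HKR]. The algebraic overshear density property implies flexibility, and the converse holds if there is a compatible pair of LNDs [AK].

A *Gizatullin surface* is a normal affine surface on which the group generated by the $\mathbb G_a$-actions has an open orbit with finite complement. The ADP is known for Danielewski surfaces [KK2] and Danilov–Gizatullin surfaces [Do]. Andrist proved the holomorphic density property for smooth Gizatullin surfaces with reduced degenerate fibre. He conjectured the ADP for all Gizatullin surfaces with transitive automorphism group [An].

### New results

Our first theorem produces the submodule without normality and without any condition on $A_1$ or $A_2$.

**Theorem A.**

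1. *Let $B$ be an affine $k$-domain with a nontrivial fundamental pair. For every nonzero LND $D$ of $B$ there is a nonzero ideal $J$ such that every element of $JD$ is a finite sum of overshears.*
2. *Let $X$ be a smooth affine variety with a nontrivial $\mathrm{SL}_2$-action. If the generators of $\mathbb G_a$- and $\mathbb G_m$-actions span every tangent space, then $X$ has the ADP. If $X$ is flexible, then every algebraic vector field on $X$ is a finite sum of overshears.*

The next criterion needs no $\mathrm{SL}_2$-action. For $L\subset\operatorname{Vec}X$, a subspace $R\subset B$ is *$L$-stable* if $L(R)\subset R$, and a subspace $M\subset\operatorname{Vec}X$ is *$L$-stable* if $[L,M]\subset M$. Subalgebras of $B$ contain $1$.

**Theorem B.** *Let $X$ be smooth affine of dimension at least 2. Let $L\subset\operatorname{Vec}X$ be a Lie subalgebra containing all overshears of one nonzero LND. Then $L=\operatorname{Vec}X$ if and only if both of the following hold.*

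- **(S)** *The only $L$-stable subalgebras of $B$ are $\mathbb C$ and $B$.*
- **(M)** *The only $L$-stable $B$-submodules of $\operatorname{Vec}X$ are $0$ and $\operatorname{Vec}X$.*

*Condition* (M) *is automatic if $X$ is flexible and $L$ contains all LNDs.*

This characterizes the ADP for all such $X$ with a nontrivial $\mathbb G_a$-action. For flexible varieties there is a convenient sufficient condition. The *Derksen algebra* $\operatorname{Dk}(B)$ is the subalgebra generated by the kernels of all nonzero LNDs.

**Theorem C.** *Let $X$ be smooth, affine and flexible, of dimension $n\ge2$.*

1. *If $B$ is integral over the subalgebra generated by the kernels of all nonzero complete algebraic vector fields, then $X$ has the ADP.*
2. *If $B$ is integral over $\operatorname{Dk}(B)$, then every algebraic vector field is a finite sum of overshears.*
3. *If $B$ is integral over $\operatorname{Dk}(B)$, $n\ge3$, and $\omega$ is an algebraic volume form, then every algebraic vector field $\xi$ with $\iota_\xi\omega$ exact is a finite sum of LNDs.*

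For flexible varieties this contains the criteria by compatible pairs and tuples. Indeed, the kernels of such a tuple generate an algebra containing a nonzero ideal, so by transitivity their translates generate $B$.

**Corollary D.**

1. *On a smooth Gizatullin surface $X$, the sums of overshears have finite codimension in $\operatorname{Vec}X$. They fill $\operatorname{Vec}X$ if $\operatorname{Aut}X$ is transitive, so Andrist's conjecture holds. In general, $X$ has the ADP if and only if its complete algebraic vector fields have no common zero.*
2. *For every $m\geq 1$, on a positive-dimensional cyclic quiver variety with generic parameter, every algebraic vector field is a finite sum of overshears. In particular, the ADP holds.*
3. *Every smooth flexible affine variety with an effective action of a connected reductive group of dimension at least 2 has the ADP.*

The integrality hypothesis in Theorem C(2) cannot be dropped.

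**Theorem E.** *Let $f,g\in\mathbb C[x_0,x_1,x_2]$ be very general forms of degree $d\ge8$. Then*
$$X=\{f(x)\,q-g(x)\,p=1\}\subset\mathbb A^5$$
*is smooth and flexible and has the ADP. However, $\operatorname{Dk}(B)\neq B$, and $X$ does not have the algebraic overshear density property.*

We do not decide whether every smooth flexible affine variety of dimension at least 2 has the ADP. Theorem B reduces that question to condition (S).

## 2. Preliminaries

Let $B$ be an affine $k$-domain of dimension $n$ with fraction field $K$. Let $D\ne0$ be an LND with kernel $A$. We use the following standard facts; see [Fr] for the first two.

- **(F1)** $A$ is factorially closed and algebraically closed in $B$, of transcendence degree $n-1$. Hence neither of two distinct such kernels contains the other, and a derivation killing $A$ lies in $KD$.
- **(F2)** Every $D$-stable subspace not killed by $D$ contains a *local slice*, that is, an element $s$ with $Ds\ne0=D^2s$. Then $B_{Ds}=A_{Ds}[s]$.
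- **(F3)** If $B$ is a finite module over a subalgebra $R$ with $\operatorname{Frac}R=K$, then $cB\subset R$ for some nonzero $c\in R$.

Write $\mathfrak n$ for the linear span of all LNDs and $\mathfrak o$ for the linear span of all overshears. Over $\mathbb C$, write $\mathfrak c$ for the Lie algebra generated by the complete algebraic fields. If $\eta$ is complete and $\eta(a)=0$, then $a\eta$ is complete.

The spaces $\mathfrak n$, $\mathfrak o$ and $\operatorname{Dk}(B)$ are invariant under automorphisms. For an LND $D$, both $e^{tD}b$ and $e^{tD}\theta e^{-tD}$ are polynomial in $t$. Taking linear coefficients gives
$$[\mathfrak n,\mathfrak n]\subset\mathfrak n,\qquad [\mathfrak n,\mathfrak o]\subset\mathfrak o,\qquad \mathfrak n(\operatorname{Dk}(B))\subset\operatorname{Dk}(B).\tag{1}$$

For a subspace $V\subset\operatorname{Der}B$, let $M(V)=\{\theta: B\theta\subset V\}$ be its largest $B$-submodule. If $V$ is $L$-stable, then so is $M(V)$, because
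$$b[\xi,\theta]=[\xi,b\theta]-\xi(b)\theta.\tag{2}$$

The next lemma is an infinitesimal form of the enlargement step in [KK1].

**Lemma 1.** *Let $X$ be smooth affine, $L\subset\operatorname{Vec}X$ a Lie subalgebra, and $M\neq0$ an $L$-stable submodule.*

1. *A nonzero $L$-stable ideal does not vanish at any point where $L$ spans the tangent space.*
2. *If $M$ has rank $\dim X$, then $J(M)=\operatorname{Ann}(\operatorname{Vec}X/M)$ is a nonzero $L$-stable ideal.*
3. *If $\eta,a\eta\in L$ and $\theta\in M$, then $\theta(a)\eta\in M$. If $L\supset\mathfrak n$, then $KM$ contains every LND.*

*Consequently* (M) *holds if $L=\operatorname{Vec}X$, and also if $X$ is flexible and $L\supset\mathfrak n$.*

*Proof.* (1) Take an element of the ideal with minimal vanishing order at the point. If this order were positive, some field in $L$ would lower it.

(2) The quotient is a finitely generated torsion module, so $J(M)\neq0$. Stability follows from equation (2).

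(3) We have $\theta(a)\eta=a[\eta,\theta]-[a\eta,\theta]\in M$. Now let $D\neq0$ be an LND and $0\ne\theta\in M$. Either $\theta(a)\ne0$ for some $a\in\ker D$, and then $\theta(a)D\in M$, or $\theta\in KD$ by (F1). In both cases $D\in KM$.

In each of the two final situations, (3) shows that $M$ has full rank. Then $J(M)=B$ by (1) and (2). ∎

## 3. Two bracket identities

The following lemma replaces compatibility. It converts derivatives of a function into multipliers.

**Lemma 2.** *Let $\theta,\xi\in\operatorname{Der}B$, $f,r\in B$ and $m\ge0$. Let $W$ be the linear span of the brackets*
$$\big[\,fr^i\theta,\ (\operatorname{ad}\xi)^m(r^j\theta)\,\big],\qquad i,j\ge0.$$

1. *We have $f\,\xi(r)^m\,\theta(r)\,\theta\in W$.*
2. *If $\theta(r)=0$, then $\xi(r)^m\,\theta(f)\,\theta\in W$.*

*Proof.* Put $b=\xi(r)$ and work with formal power series in $\lambda$. We have
$$(\operatorname{ad}\xi)^m(e^{\lambda r}\theta)=e^{\lambda r}Q,\qquad Q=(\operatorname{ad}\xi+\lambda b)^m\theta.$$
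Here $Q$ is a polynomial in $\lambda$ of degree at most $m$, whose $\lambda^m$-coefficient is $b^m\theta$. Every coefficient of
$$[fe^{-\lambda r}\theta,\ e^{\lambda r}Q]=[f\theta,Q]+\lambda f\theta(r)\,Q+\lambda f\,Q(r)\,\theta\tag{3}$$
lies in $W$, as the left side shows. The coefficient of $\lambda^{m+1}$ is $2fb^m\theta(r)\theta$. This proves (1).

Suppose $\theta(r)=0$. For $m=0$, use $[f\theta,\theta]=-\theta(f)\theta$. For $m\ge1$, induction shows that the $\lambda^{m-1}$-coefficient of $Q$ is congruent to $mb^{m-1}[\xi,\theta]$ modulo $B\theta$. Since $[\xi,\theta](r)=-\theta(b)$, the $\lambda^{m-1}$-coefficient of $Q(r)$ is $-\theta(b^m)$. So the coefficient of $\lambda^m$ in (3) is
$$[f\theta,b^m\theta]-f\theta(b^m)\theta=-b^m\theta(f)\theta.\qquad∎$$

The second identity extends the bracket formula of [KK1] from linear relations to arbitrary algebraic ones. Call a subalgebra $R\subset B$ *large* if $K$ is algebraic over $\operatorname{Frac}R$. For such $R$ and any $a\in B$, a relation of minimal degree gives
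$$\Phi=\sum_i r_iT^i\in R[T],\qquad \Phi(a)=0,\qquad\Phi'(a)\ne0.\tag{4}$$

**Lemma 3.** *Let $R$ be large and $R\theta\subset\mathfrak o$. Let $D$ be a nonzero LND whose kernel $A$ is not killed by $\theta$. Then $R[A]\,cD\subset\mathfrak o$ for some nonzero $c\in B$.*

*Proof.* Choose $a\in A$ with $\theta(a)\ne0$, and $\Phi$ as in (4). For $r\in R$ and $u\in A$,
$$\begin{aligned}\sum_i[rr_i\theta,\,ua^iD]&=ru\,\Phi(a)[\theta,D]-u\,D\big(r\Phi(a)\big)\theta+r\sum_i r_i\,\theta(ua^i)\,D\\&=ru\,\Phi'(a)\theta(a)\,D.\end{aligned}$$
The left side lies in $[\mathfrak o,\mathfrak n]\subset\mathfrak o$. Take $c=\Phi'(a)\theta(a)$. ∎

## 4. Proof of Theorem B

Lemma 1 gives the last assertion and the necessity of (M).

For the necessity of (S), let $R\neq\mathbb C$ be a $\operatorname{Vec}X$-stable subalgebra. For nonconstant $r\in R$, it contains the nonzero ideal $\{\xi(r):\xi\in\operatorname{Vec}X\}$. So the conductor $\{c:cB\subset R\}$ is nonzero. The conductor of a stable subalgebra is stable, since $\xi(c)b=\xi(cb)-c\,\xi(b)$. Thus $R=B$ by Lemma 1(1).

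Conversely, assume (S) and (M). Let $D\ne0$ be an LND whose overshears lie in $L$, with kernel $A$ and local slice $s$. Since $\dim X\ge2$, we have $A\ne\mathbb C,B$. By (S) there are $\xi\in L$ and $r\in A$ with
$$b:=\xi(r)\notin A.$$
Apply Lemma 2(2) with $\theta=D$ and $f=as$, for all $a\in A$ and $m\ge0$. The fields $asr^iD$ and $r^jD$ are overshears of $D$, so
$$A[b]\,D(s)\,D\subset L.\tag{5}$$

Call a subalgebra $R$ containing $b$ *admissible* if $R\,cD\subset L$ for some nonzero $c\in B$. By (5), $A[b]$ is admissible.

*Claim.* If $R$ is admissible, $r'\in R$ and $\eta\in L$, then $R[\eta(r')]$ is admissible.

If $Dr'\ne0$, then Lemma 2(1) with $\theta=cD$ gives $R[\eta(r')]\,c^2D(r')D\subset L$. If $Dr'=0$, use this case twice to adjoin $\eta(b)$ and $\eta(b+r')$. The resulting admissible algebra contains $R[\eta(r')]$. This proves the claim.

The elements $\eta_1\cdots\eta_j(b)$, with $j\geq0$ and $\eta_i\in L$, generate an $L$-stable subalgebra other than $\mathbb C$. By (S) it is $B$. As $B$ is finitely generated, finitely many of these elements suffice. Finitely many applications of the claim therefore show that $B$ is admissible.

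Thus $M(L)\ne0$. It is $L$-stable, so (M) gives $M(L)=\operatorname{Vec}X$. ∎

## 5. Proofs of Theorems C and A

**Proposition 4.** *Let $B$ be an affine $k$-domain that is integral over $\operatorname{Dk}(B)$, and let $D\neq 0$ be an LND.*

1. *Finitely many kernels of nonzero LNDs generate a subalgebra containing a nonzero ideal of $B$.*
2. *We have $B\,cD\subset\mathfrak o$ for some nonzero $c\in B$.*

*Proof.* Let $A=\ker D$. Since $B$ is not integral over $A$, there is a nonzero LND $U$ with $\ker U\ne A$.

(1) The algebra $\operatorname{Dk}(B)$ contains $A$, is $D$-stable by equation (1), and is not killed by $D$. By (F2) its fraction field is $K$. Hence finitely many kernels generate a subalgebra with fraction field $K$ over which $B$ is finite. Apply (F3).

(2) By (F1), choose $r\in A$ with $Ur\ne0$, and $u\in\ker U\setminus A$. Then $\xi=uU$ is an LND, and $b=\xi(r)\notin A$ because $A$ is factorially closed. In particular $A[b]$ is large.

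Let $s$ be a local slice of $D$, and apply Lemma 2(2) as in (5). Now $(\operatorname{ad}\xi)^m(r^jD)\in\mathfrak n$, so all the brackets lie in $[\mathfrak o,\mathfrak n]\subset\mathfrak o$. Thus
$$A[b]\,D(s)\,D\subset\mathfrak o.$$

Choose a sequence $D=D_0,D_1,\dots,D_l=D$ of nonzero LNDs whose kernels include those of part (1), with consecutive kernels distinct. This is possible because there are at least two kernels. By (F1), no nonzero multiple of $D_{i-1}$ kills $\ker D_i$. Applying Lemma 3 successively gives $R\,c'D\subset\mathfrak o$, where $c'\ne0$ and $R$ contains all these kernels. By part (1), $R$ contains a nonzero ideal. ∎

### Proof of Theorem C

**(1)** By Theorem B it suffices to verify (S) for $\mathfrak c$. Let $R\ne\mathbb C$ be a $\mathfrak c$-stable subalgebra. For every complete field $\eta$,
$$(\ker\eta)\cdot\eta(R)\subset R.\tag{6}$$
By flexibility, some LND $D$ does not kill $R$. Then $R$ contains a local slice $s$, and by (6) it contains $(\ker D)\,Ds$. So $\operatorname{Frac}R=K$ by (F2). In particular, no nonzero vector field kills $R$.

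Choose nonzero complete fields $\eta_1,\dots,\eta_l$ such that $B$ is finite over $R'=R[\ker\eta_1,\dots,\ker\eta_l]$. Choose $r_i\in R$ with $\eta_i(r_i)\ne0$. By (6),
$$\eta_1(r_1)\cdots\eta_l(r_l)\,R'\subset R.$$
Together with (F3) for $R'$, this shows that the conductor of $R$ is nonzero. It is $\mathfrak c$-stable, so $R=B$ by Lemma 1(1).

**(2)** The module $M(\mathfrak o)$ is $\mathfrak n$-stable, and it is nonzero by Proposition 4. By Lemma 1 it equals $\operatorname{Vec}X$.

**(3)** As in [KK3], we work with $(n-2)$-forms, written here as bivector fields. Set $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. For $\beta\in\bigwedge^2_B\operatorname{Vec}X$, define the vector field $\partial\beta$ by $\iota_{\partial\beta}\omega=d\iota_\beta\omega$. We must show that
$$N=\{\beta:\partial\beta\in\mathfrak n\}$$
contains every bivector field.

LNDs preserve $\omega$, since the Jacobian of $e^{tD}$ is a unit of $B[t]$ equal to $1$ at $t=0$. Cartan's formulas give $\partial(\xi\wedge\eta)=[\xi,\eta]$ for $\xi,\eta\in\mathfrak n$, so such $\xi\wedge\eta$ lie in $N$. Also
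$$\partial(r\beta)=r\,\partial\beta+\beta(r),\qquad\text{where }(\xi\wedge\eta)(r)=\xi(r)\eta-\eta(r)\xi.$$

Consider pairs $(R,\beta)$ with $R$ large, $\beta\neq0$ decomposable, and $R\beta\subset N$. Two nonzero LNDs with distinct kernels give such a pair, namely $(\mathbb C[\ker D_1,\ker D_2],\,D_1\wedge D_2)$.

Let $D$ be a nonzero LND, $a,u\in\ker D$ and $r\in R$. With $\Phi$ as in (4), the space $N$ contains
$$\sum_i\partial(rr_i\beta)\wedge ua^iD=ru\sum_ia^i\beta(r_i)\wedge D=-ru\,\Phi'(a)\,\beta(a)\wedge D.$$
So we obtain a new pair $(R[\ker D],\ \Phi'(a)\beta(a)\wedge D)$ whenever $\beta(a)\wedge D\ne0$.

Let $\Pi$ be the $K$-plane defined by $\beta$. If $da|_\Pi\ne0$, then $\beta(a)$ spans $\Pi\cap\ker da$. There are two cases.

- If $D\notin\Pi$, choose $a\in\ker D$ with $da|_\Pi\ne0$, using (F1). The step applies.
- If $D\in\Pi$, choose an LND $D'\notin\Pi$, using $n\geq3$, and $a'\in\ker D'$ with $Da'\ne0$. Perform the step with $(D',a')$. The new plane lies in $\ker da'$, so it does not contain $D$, and we are in the first case.

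Thus we can adjoin any finite set of kernels to $R$. By Proposition 4(1), $N$ contains a nonzero $B$-submodule.

The largest $B$-submodule of $N$ is invariant under the group generated by the $\mathbb G_a$-actions. This group is transitive, and its isotropy group at $x$ induces $\mathrm{SL}(T_xX)$ [AFKKZ, Theorems 0.1 and 4.14]. Since $\bigwedge^2T_xX$ is irreducible, the submodule surjects onto every fibre. By Nakayama's lemma it is the whole module. ∎

### Proof of Theorem A

Let $(D,U)$ be the fundamental pair. Then $B=\sum_iU^i(\ker D)$ by $\mathfrak{sl}_2$-theory; see [ADFHK, Theorem 2.5(b)]. The algebra $\operatorname{Dk}(B)$ contains $\ker D$ and is $U$-stable, so $\operatorname{Dk}(B)=B$. Part (1) follows from Proposition 4, and the flexible case of part (2) follows from Theorem C(2).

For the remaining assertion, let $M=M(\mathfrak c)$. By part (1), $KM$ contains all LNDs, so $M$ has rank at least 2. By Lemma 1 it suffices to show that $KM$ contains the generator $E$ of every nontrivial $\mathbb G_m$-action.

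Suppose $E$ has weights of both signs on $B$. Then $\ker E$ has transcendence degree $n-1$, so some $\theta\in M$ does not kill $\ker E$. Lemma 1(3) gives $E\in KM$.

Otherwise, since $X$ is smooth, $X\to\operatorname{Spec}(\ker E)$ has the structure of a vector bundle [BH, §10]. The field $E$ is tangent to the fibres. It is therefore a $K$-linear combination of translations by sections, and these are LNDs. ∎

## 6. Proof of Corollary D

**(1)** Choose nonzero LNDs with distinct kernels $A,A'$, and nonconstant $x\in A$, $y\in A'$. Then $y\notin A$, since otherwise both kernels would be the algebraic closure of $\mathbb C[y]$ in $B$. In particular $x,y$ are algebraically independent.

By (F2), $B\otimes_{\mathbb C[x]}\mathbb C(x)=(\operatorname{Frac}A)[s]$, and $y$ has positive degree in $s$. So every $b\in B$ is integral over $\mathbb C(x)[y]$, and by symmetry over $\mathbb C(y)[x]$. Its minimal polynomial over $\mathbb C(x,y)$ therefore has coefficients in
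$$\mathbb C(x)[y]\cap\mathbb C(y)[x]=\mathbb C[x,y].$$
Thus $B$ is integral over $\operatorname{Dk}(B)$.

By Proposition 4 and Lemma 1, the ideal $J(M(\mathfrak o))$ vanishes only at the finitely many points where LNDs fail to span the tangent space. Hence $\mathfrak o$ has finite codimension. If $\operatorname{Aut}X$ is transitive, there are no such points.

The $\mathfrak c$-stable ideal $J(M(\mathfrak c))$ also has a finite zero set. This set is invariant under the flows of complete fields, so it consists of common zeros of these fields. If there are none, then $\mathfrak c=\operatorname{Vec}X$. Conversely, a common zero of the complete fields is a zero of every element of $\mathfrak c$.

**(2)** Let $V=\bigoplus_{i\in\mathbb Z/m}V_i$, $G=\prod\mathrm{GL}(V_i)$ and $\Lambda=\bigoplus\lambda_i\operatorname{id}_{V_i}$. Consider endomorphisms $P,Q$ of $V$ of degrees $-1,+1$, and vectors $v\in V_0$, $w\in V_0^*$. The cyclic quiver variety is
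$$\mathfrak M=\{(P,Q,v,w):[P,Q]+vw=\Lambda\}/\!/G.$$
For generic $\lambda$, as in [CEET], it is smooth and symplectic. The $\mathbb G_a$-actions
$$Q\mapsto Q+tP^{jm-1},\qquad P\mapsto P+tQ^{jm-1}\qquad(j\ge1)$$
generate a transitive group ([CEET]; see also [ADFHK, §5.5]), so $\mathfrak M$ is flexible.

Up to scaling, these actions are the Hamiltonian flows of $\operatorname{tr}P^{jm}$ and $\operatorname{tr}Q^{jm}$. The traces of the other powers vanish. So each of $\operatorname{tr}P^j$ and $\operatorname{tr}Q^j$ is constant or lies in the kernel of a nonzero LND. By Theorem C(2), it remains to show that $\mathbb C[\mathfrak M]$ is finite over the algebra they generate. We recall the standard argument.

By [LP], the $G$-invariants of quadruples are generated by the functions $\operatorname{tr}(W|_{V_i})$ and $wWv$. Here $W$ is a word in $P,Q$ of degree zero modulo $m$, nonempty in the first case.

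Suppose $[P,Q]+vw=0$ and $\operatorname{tr}P^j=\operatorname{tr}Q^j=0$ for $1\le j\le\dim V$. Then $P,Q$ are nilpotent with commutator of rank at most one, so they are simultaneously strictly triangularizable [Gu]. All nonempty words are then nilpotent, and $wWv=-\operatorname{tr}(W[P,Q])=0$. So all the generators vanish.

By the Nullstellensatz and the graded Nakayama lemma, the invariant ring of the scheme $\{[P,Q]+vw=0\}$ is finite over the algebra generated by these traces. That ring surjects onto $\operatorname{gr}\mathbb C[\mathfrak M]$ for the degree filtration. Finiteness follows.

**(3)** If the group is not a torus, Theorem A applies. If it is a torus of dimension at least 2, every weight vector in $B$ is killed by a nonzero element of its Lie algebra. Theorem C(1) applies. ∎

## 7. Proof of Theorem E

Put $\sigma=fq-gp$ and $B=\mathbb C[x,p,q]/(\sigma-1)$. Grade $B$ by
$$\deg x_i=-1,\qquad\deg p=\deg q=d,$$
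and let $E$ be the corresponding Euler field. Let $D=f\partial_p+g\partial_q$, an LND of degree $-2d$. The variety $X$ is smooth because $f$ and $g$ have no common zero on it.

### 7.1. Flexibility

The set $C=\{f=g=0\}\subset\mathbb A^3$ is a finite union of lines through $0$. The field $D$ spans the tangent spaces to the fibres of $X\to\mathbb A^3\setminus C$.

Fix $z\notin C$ and a general $u\in\mathbb C^3$. The planes spanned by $u$ and the lines of $C$ miss $z$. A suitable power $h$ of the product of their equations satisfies
$$\partial_uh=0,\qquad h(z)\ne0,\qquad h=\alpha f+\beta g\quad\text{with }\alpha,\beta\in\mathbb C[x].$$
For $s=\alpha p+\beta q$ we have $hp=fs-\beta$ and $hq=gs+\alpha$. Hence $B_h=\mathbb C[x]_h[s]$.

Extend $\partial_u$ by $\partial_us=0$. For large $N$, the field $h^N\partial_u$ is an LND of $B$, and at every point over $z$ it projects to a nonzero multiple of $u$. Varying $u$ shows that $X$ is flexible.

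### 7.2. The ADP

Let $\xi=2fp^2E-d\,p^3D$. On $\{f\ne0\}$, with coordinates $(x,p)$,
$$\xi=fp^2\Big(-2\sum_i x_i\partial_{x_i}+d\,p\,\partial_p\Big).$$
The field in parentheses generates a $\mathbb G_m$-action fixing $fp^2$ and $gp^2$. On $\{f=0\}$ we have $\xi=-d\,p^3g\,\partial_q$. So $\xi$ is complete, and it kills $fp^2$ and $gp^2$.

Replacing $(p,f)$ by $(p+tq,f+tg)$ preserves $\sigma$. Hence, for every $t$, the functions $f\cdot(p+tq)^2$ and $g\cdot(p+tq)^2$ lie in the kernel of a nonzero complete field. The algebra generated by such kernels therefore contains
$$p=fpq-gp^2,\qquad q=fq^2-gpq.$$
It also contains $x_i\in\ker D$. Theorem C(1) gives the ADP.

### 7.3. Rational curves on an auxiliary surface

Let $Y=\mathbb P^2\times\mathbb P^1$ and $S=\{\sigma=0\}\subset Y$. This is a smooth rational surface. Let $H,F$ be the restrictions of $\mathcal O(1,0)$ and $\mathcal O(0,1)$. Then
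$$H^2=1,\qquad H\cdot F=d,\qquad F^2=0,\qquad K_S=(d-3)H-F.$$
The next lemma uses the variational method of Clemens [Cl].

**Lemma 5.** *For very general $\sigma$, every rational curve $\Gamma\subset S$ satisfies $F\cdot\Gamma\ge(d-4)\,H\cdot\Gamma$.*

*Proof.* Let $W=H^0(Y,\mathcal O(d,1))$. The pairs $(\phi,\sigma)$ with $\phi:\mathbb P^1\to Y$, $\sigma\in W$ and $\phi^*\sigma=0$ are parametrized by countably many smooth varieties. By generic smoothness, their projections to $W$ are submersive at every point over a very general $\sigma$.

Let $\phi$ be the normalization of $\Gamma$. It follows that, for each $\tau\in W$, the section $\phi^*\tau$ lies in the image of
$$d\sigma:H^0(\phi^*T_Y)\to H^0(\phi^*\mathcal O(d,1)).$$

Put $a=H\cdot\Gamma$ and $b=F\cdot\Gamma$, and suppose $b<(d-4)a$. Let $N_0$ and $N$ be the quotients of $\phi^*T_S$ and $\phi^*T_Y$ by the saturation of $T_{\mathbb P^1}$. They are vector bundles of ranks 1 and 2, with
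$$0\to N_0\to N\xrightarrow{d\sigma}\phi^*\mathcal O(d,1)\to0,\qquad \deg N_0\le b-(d-3)a-2<-a.$$
Since $H^0(N_0)=0$, each $\phi^*\tau$ has a unique lift $u(\tau)\in H^0(N)$, and $u$ is linear.

Choose homogeneous coordinates none of which vanishes identically on $\Gamma$. For a monomial $\rho$ of bidegree $(d-1,1)$,
$$x_j\,u(x_i\rho)-x_i\,u(x_j\rho)\in H^0(N_0\otimes\phi^*H)=0.$$
Hence the rational section $u(\tau)/\tau$ is the same for all monomials $\tau$ divisible by $p$. Call it $e_p$, and define $e_q$ likewise.

The section $pe_p=u(x_i^dp)/x_i^d$ is regular, because the $x_i$ have no common zero. The same holds for $qe_q$. Since $d\sigma(e_p)=d\sigma(e_q)=1$, we see that $pq(e_p-e_q)$ is a regular section of $N_0\otimes\phi^*\mathcal O(-d,1)$. This line bundle has degree $\deg N_0-da+b<0$, so $e_p=e_q$. Thus all the sections $u(\tau)$ lie in a rank one subsheaf of $N$.

On the other hand, a vector field $\zeta\in\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ on $Y$ satisfies $d\sigma(\zeta)=(\zeta\sigma)|_S$ with $\zeta\sigma\in W$. Its image in $H^0(N)$ is therefore $u(\zeta\sigma)$. These images generate the rank two bundle $N$, because $Y$ is homogeneous. This is a contradiction. ∎

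### 7.4. Kernels of LNDs

We use the standard technique of leading parts [Fr]. For the grading and filtration used here, a nonzero LND $\delta$ has a nonzero locally nilpotent leading part $\bar\delta$, and $\delta^mb=0$ implies $\bar\delta^m\bar b=0$.

**Lemma 6.** *The kernel of every nonzero LND of $B$ is contained in $B_{\le0}$.*

*Proof.* Suppose not. Passing to leading parts gives a nonzero homogeneous LND that kills a nonzero homogeneous element of positive degree.

Now filter $B$ by the degree in $(p,q)$. The associated graded ring is the bigraded domain $\hat B=\mathbb C[x,p,q]/(\sigma)$. We obtain a nonzero bihomogeneous LND $\delta$ of $\hat B$ and a nonzero $h\in\ker\delta$, of degree $i$ in $x$ and degree $j$ in $(p,q)$, with
$$0\le i<dj.$$
The kernel of $\delta$ has transcendence degree 3, so it contains a bihomogeneous element $h'\notin\mathbb C[p,q]$. Replacing $h$ by $h^Nh'$ for large $N$, we may assume $i>0$.

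Let $Z\sim iH+jF$ be the divisor of $h$ on $S$. We claim that all its components are rational.

Since $i,j>0$, the map $\operatorname{Spec}\hat B_h\to S\setminus Z$ is a $\mathbb G_m^2$-torsor. The derivation $\delta$ defines a nontrivial $\mathbb G_a$-action on its total space, and a nontrivial orbit cannot lie in a torus fibre. Applying the action to a general smooth curve $C'$ therefore gives a dominant morphism $\mathbb A^1\times C'\to S\setminus Z$.

Logarithmic 2-forms pull back injectively under this morphism [Ii, Chapter 11], and $\mathbb A^1\times C'$ has no nonzero ones. So on a log resolution $\tilde S$ of $(S,Z)$, every boundary component $\Gamma$ satisfies $H^0(K_{\tilde S}+\Gamma)=0$. As $\tilde S$ is rational, $H^1(K_{\tilde S})=0$. The residue sequence now gives $H^0(K_\Gamma)=0$, which proves the claim.

Applying Lemma 5 to the components of $Z$, we get
$$0\le Z\cdot\big(F-(d-4)H\big)=4i-jd(d-4)<jd(8-d)\le0,$$
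a contradiction. ∎

Thus $\operatorname{Dk}(B)\subset B_{\le0}\ne B$. Moreover, every nonzero homogeneous LND has negative degree. Otherwise, its last nonzero iterate on $p$ would be a kernel element of positive degree.

Finally, let $s\delta$ be a nonzero overshear. Its leading part is $\bar s\bar\delta$, and $\bar\delta^2\bar s=0$. There are two cases.

- If $\bar\delta\bar s=0$, then $\deg\bar s\le0$ and $\deg\bar\delta<0$.
- If $\bar\delta\bar s\ne0$, then it is a kernel element of degree $\deg\bar s+\deg\bar\delta$, so this degree is at most $0$.

Hence all overshears lie in the Lie subalgebra $(\operatorname{Vec}X)_{\le0}$. This subalgebra does not contain $p^3D$, which has degree $d$. So $X$ does not have the algebraic overshear density property. ∎

## References

- [An] R. B. Andrist, *The density property for Gizatullin surfaces with reduced degenerate fibre*, J. Geom. Anal. 28 (2018); arXiv:1701.03373.
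- [ADFHK] R. B. Andrist, J. Draisma, G. Freudenburg, G. Huang, F. Kutzschebauch, *A criterion for the algebraic density property of smooth affine $\mathrm{SL}_2$-varieties*, arXiv:2502.13903.
- [AFHKS] R. B. Andrist, G. Freudenburg, G. Huang, F. Kutzschebauch, J. Schott, *A criterion for the density property of Stein manifolds*, Michigan Math. J. (2025); arXiv:2308.07015.
- [AK] R. B. Andrist, F. Kutzschebauch, *Algebraic overshear density property*, Beitr. Algebra Geom. (2024); arXiv:1906.04131.
- [AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013).
- [BH] H. Bass, W. Haboush, *Linearizing certain reductive group actions*, Trans. Amer. Math. Soc. 292 (1985).
- [CEET] X. Chen, A. Eshmatov, F. Eshmatov, A. Tikaradze, *On transitive action on quiver varieties*, Int. Math. Res. Not. (2022); arXiv:1811.03248.
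- [Cl] H. Clemens, *Curves on generic hypersurfaces*, Ann. Sci. École Norm. Sup. 19 (1986).
- [Do] F. Donzelli, *Algebraic density property of Danilov–Gizatullin surfaces*, Math. Z. 272 (2012).
- [Fr] G. Freudenburg, *Algebraic Theory of Locally Nilpotent Derivations*, 2nd ed., Springer, 2017.
- [Gu] R. Guralnick, *A note on pairs of matrices with rank one commutator*, Linear Multilinear Algebra 8 (1979).
- [HKR] G. Huang, F. Kutzschebauch, F. Rong, *Non-Runge Fatou–Bieberbach domains in Stein manifolds with the density property and non-tame families of Stein structures*, arXiv:2603.04903.
- [Ii] S. Iitaka, *Algebraic Geometry*, Graduate Texts in Mathematics 76, Springer, 1982.
- [KK1] S. Kaliman, F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008).
- [KK2] S. Kaliman, F. Kutzschebauch, *Density property for hypersurfaces $UV=P(\bar X)$*, Math. Z. 258 (2008).
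- [KK3] S. Kaliman, F. Kutzschebauch, *On algebraic volume density property*, Transform. Groups 21 (2016).
- [KK4] S. Kaliman, F. Kutzschebauch, *Algebraic (volume) density property for affine homogeneous spaces*, Math. Ann. 367 (2017).
- [LP] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990).
- [Va] D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001).
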